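\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\He}{He}

\title{What is the probability that a random symmetric tensor is close to rank $r$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cazzaniga, Lerario and Rosana computed the probability that a real Gaussian symmetric tensor lies within relative distance $\delta$ of the rank--one tensors, for radii below the reach of the Veronese variety, and asked about higher ranks. For every order $d\ge3$ and every rank $r$ we give an explicit formula for this probability whose relative error tends to zero as the dimension grows, uniformly over the whole range $0<\delta\le1$. For rank one, the probability is asymptotic to $1-e^{-F^*}$, where $F^*$ is the running maximum of Weyl's tube formula. For higher rank, the formula also gives the asymptotic volume of the real secant varieties of the Veronese variety.
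\end{abstract}

\maketitle

\section{Introduction}

\subsection{What is the probability that a random symmetric tensor is close to rank $r$?}
Low--rank approximation is the usual way to extract structure from a symmetric tensor, whether it records the moments of a distribution or a state of bosons. To judge such an approximation one needs to know how well pure noise can be approximated:
\[
\textit{``How likely is a real symmetric tensor to lie within a given distance of rank $r$?''}
\]
Let $\cH$ be the space of symmetric tensors of order $d$ on $\R^{n+1}$, with the Frobenius (Bombieri--Weyl) norm $|\cdot|$, and let $D=\binom{n+d}{d}$ be its dimension. We write $y^d=y^{\otimes d}$ and $T(y)=\langle T,y^d\rangle$. Let $\cV=\{\pm y^d\}$ be the Veronese variety. The real \emph{secant variety} $\sigma_r$ is the Euclidean closure of the set of sums of $r$ elements of $\cV$. For a standard Gaussian $T\in\cH$ we study
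\[
P_r(\delta)=\PP\big\{\dist(T,\sigma_r)\le\delta|T|\big\},\qquad 0<\delta\le1,
\]
which is the normalized volume of a tube in the unit sphere of $\cH$.

Put $\kappa=(d-1)/d$. The main theorem of Cazzaniga, Lerario and Rosana \cite{CLR} says that $P_1(\delta)$ equals
\begin{equation}\label{eq:F}
F(\delta)=\sum_{\substack{0\le j\le n\\ j\text{ even}}}
\frac{(-\kappa)^{j/2}d^{n/2}2^{n+1-j}\,\Gamma(\frac n2+1)\Gamma(\frac D2)}
{\sqrt\pi\,(j/2)!\,(n-j)!\,\Gamma(\frac{D-1-n+j}2)}
\int_0^{\delta/\sqrt{1-\delta^2}}\frac{t^{D-n+j-2}}{(1+t^2)^{D/2}}\,dt
\end{equation}
when $\arcsin\delta$ is below the reach of the spherical Veronese variety.\footnote{The largest principal curvature is $\sqrt{2\kappa}$, so the focal distance in the sphere is $\arctan(1/\sqrt{2\kappa})$, which corresponds to $\delta^2=d/(3d-2)$; compare \cite{KT}. The range printed in \cite{CLR} omits the arctangent. We do not use that range.}
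Two problems remain. First, such a tube has measure at most $e^{-cD}$, whereas a typical tensor has $1-\delta^2$ of order $n/D$. Second, there is the case $r\ge2$, which is proposed in \cite{CLR}. Here $\sigma_r$ is singular and Weyl's formula does not apply at any radius. We solve both problems asymptotically, for fixed $d\ge3$ and $r\ge1$ as $n\to\infty$.

\begin{remark}[Earlier work]
For rank one, the tube method was applied to symmetric forms by Kuriki and Takemura \cite{KT}, and \cite{CLR} was extended to Segre--Veronese varieties by Breiding and Eggleston \cite{BE}. The maximum of $T(y)$ on the sphere is the ground state of the spherical pure spin glass. Its leading order is computed in \cite{ABC}, and Subag and Zeitouni \cite{SZ} proved that its fluctuations are Gumbel. Stojnic \cite{Sto} bounds its upper tail on the exponential scale. Aza\"is, Dalmao and De Castro \cite{ADD} give two--sided tail bounds at finite $n$, with an explicit error at levels well above the typical one. For higher rank, general bounds in terms of degrees or covering numbers \cite{Lotz,ZK} give upper estimates but not asymptotic equivalents. The main novelty below is therefore the case $r\ge2$. For $r=1$ our formula joins the regimes of \cite{SZ}, \cite{ADD} and \cite{CLR}.
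\end{remark}

\subsection{The volume of the tube for every radius and every rank}
Let $\He_n$ be the monic Hermite polynomial for the weight $e^{-t^2/2}$. Define
\[
h(a)=\frac{2^{(1-n)/2}(d-1)^{n/2}}{\Gamma(\frac{n+1}2)}\He_n\Big(\frac a{\sqrt\kappa}\Big),\qquad
\omega(s)=\Big(1+\frac{s^2}D\Big)^{-D/2},\qquad
\Lambda(a)=\int_a^\infty\omega h .
\]
Define $E>0$ and $b$ by
\begin{equation}\label{eq:E}
E^2=\min_{\zeta>0}\Big(1+\frac d\zeta\Big)\log(1+\zeta),\qquad b=\frac{2\sqrt\kappa+E}2 .
\end{equation}
The number $E$ is the ground state constant of \cite{ABC}. We will see that $2\sqrt\kappa<b<E$. The only role of $b$ is to keep us to the right of the zeros of $h$. Finally, set
\begin{equation}\label{eq:Phi}
\Phi_r(u)=\int_{\substack{a_1>\dots>a_r>b\sqrt n\\ |a|\ge u}}\omega(|a|)\,e^{-\Lambda(a_r)}\prod_{i=1}^rh(a_i)\,da,
\qquad u_\delta=\frac{\sqrt{D(1-\delta^2)}}{\delta}.
\end{equation}

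\begin{theorem}[The probability of being close to rank $r$]\label{thm:main}
For all $d\ge3$ and $r\ge1$,
\[
\lim_{n\to\infty}\ \sup_{0<\delta\le1}\ \left|\frac{P_r(\delta)}{\Phi_r(u_\delta)}-1\right|=0 .
\]
\end{theorem}

The error is relative, so the theorem is informative however small the probability is. Unless $\delta$ is very close to $1$, the integral can be evaluated. Put $k=r(n+1)$ and let
\[
B_k(\delta)=\frac{\Gamma(\frac D2)}{\Gamma(\frac{D-k}2)\Gamma(\frac k2)}\int_0^{\delta^2}t^{\frac{D-k}2-1}(1-t)^{\frac k2-1}dt
\]
be the probability of lying within relative distance $\delta$ of a linear subspace of dimension $k$.

\begin{corollary}[Closed form and the volume of the secant variety]\label{cor:closed}
Suppose that $(1-\delta_n^2)\,n^{d-2}\to\infty$. Then, uniformly for $0<\delta\le\delta_n$,
\[
P_r(\delta)\sim\frac{d^{rn/2}}{r!}\,B_k(\delta).
\]
Moreover $\Vol_{k-1}(\sigma_r\cap S^{D-1})\sim\frac{d^{rn/2}}{r!}\Vol(S^{k-1})$.
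\end{corollary}

For rank one, the expression \eqref{eq:F} determines the answer at every radius.

\begin{corollary}[Weyl's formula beyond the reach]\label{cor:one}
Let $F^*(\delta)=\sup_{0<\delta'\le\delta}F(\delta')$. Uniformly for $0<\delta\le1$,
\[
P_1(\delta)\sim1-e^{-F^*(\delta)} .
\]
\end{corollary}

These results are asymptotic. We do not give an exact formula at finite $n$, and we do not treat $d$ or $r$ growing with $n$.

\subsection{A substitute for the reach}
As in \cite{TTA,ADD}, we write the probability as the expected number of critical points of the distance that are global minima. In Section~\ref{sec:secant} we slice $\sigma_r$ into orbits of $O(n+1)$, which are smooth. We show that at every radius almost all of the tube lies over sums of nearly orthogonal terms of nearly equal size. In Section~\ref{sec:jac} we show that over such sums the Jacobian of the normal map factors into $r$ asymptotically independent GOE determinants. In Section~\ref{sec:near} we find the probability that a normal segment still minimizes the distance. This probability replaces the reach, and it produces the factor $e^{-\Lambda(a_r)}$. Section~\ref{sec:vol} completes the proofs.

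\section{Preliminaries}

\subsection{Conventions and the Veronese variety}
The positive constants $c,C$ depend only on $d$ and $r$, and $n$ is large. The symbols $o(1)$ and $O_\PP(\cdot)$, and the phrase ``with high probability'' (whp), are uniform in all other parameters once the cutoffs $K$ and $\epsilon$ used below are fixed. We put
\[
\tau=\frac{\log n}{\sqrt n},
\]
and we often use $D\ge cn^3$. The statistic
\[
R_r(T)=\sqrt D\,\frac{\big(|T|^2-\dist(T,\sigma_r)^2\big)^{1/2}}{\dist(T,\sigma_r)}
\]
satisfies $P_r(\delta)=\PP\{R_r\ge u_\delta\}$. If $T$ is scaled to have distance $\sqrt D$ from $\sigma_r$, then $R_r(T)$ is the norm of a nearest point.

We use the following facts from \cite{CLR}. The manifold $V=\cV\cap S^{D-1}$ has volume $d^{n/2}\Vol(S^n)$. At a point $\varepsilon ax^d$, with $\varepsilon=\pm1$, $a>0$ and $|x|=1$, the tangent space of $\cV$ is $\{\sym(x^{d-1}\otimes v):v\in\R^{n+1}\}$. The Weingarten operator along a normal vector $\eta$ is $0\oplus\varepsilon L_x(\eta)/a$, where
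\[
L_x(\eta)=(d-1)\,\eta(x,\dots,x,\cdot,\cdot)\big|_{x^\perp}.
\]
The matrix $L_x(T)$ is an $n\times n$ GOE matrix with off--diagonal variance $\kappa$. Consequently $\|L_x(T)\|_{\rm op}/\sqrt n\to2\sqrt\kappa$ in probability, and $\rho(a):=\EE\det(I-L_x(T)/a)$ satisfies
\begin{equation}\label{eq:hrho}
h(a)=(2\pi)^{-(n+1)/2}\Vol(V)\,a^n\rho(a).
\end{equation}

\subsection{An integral formula for cones}
Let $\mathcal M$ be a manifold of dimension $j\le k$ with an action of $\R_{>0}$, and let $p\mapsto S_p\in\cH\setminus0$ be an equivariant immersion. We call $p$ \emph{critical} for $T$ if $\eta=T-S_p$ is normal at $p$. Let $\mathcal P$ be a measurable property of pairs $(p,\eta)$ with $|\eta|=\sqrt D$, extended to other pairs by scaling.

\begin{lemma}\label{lem:area}
The expected number of critical points with property $\mathcal P$ is
\[
(1+o(1))(2\pi)^{-j/2}\int_{\mathcal M}\omega(|S_p|)\,\EE\big[\,|\det(I-L_{p,\eta})|\,\one_{\mathcal P}\big]\,d{\rm vol}(p).
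\]
Here $\eta$ is uniform on the sphere of radius $\sqrt D$ in the normal space, $L_{p,\eta}$ is the Weingarten operator, and the $o(1)$ depends only on $j$ and $D$.
\end{lemma}

\begin{proof}
Apply the area formula to $(p,\eta)\mapsto S_p+\eta$, whose Jacobian is $|\det(I-L_{p,\eta})|$, with the weight $(2\pi)^{-D/2}e^{-(|S_p|^2+|\eta|^2)/2}$. Write each pair as $t(p,\eta)$ with $|\eta|=\sqrt D$, and integrate out $t$ using $\int_0^\infty t^{D-1}e^{-t^2z/2}dt=2^{D/2-1}\Gamma(D/2)z^{-D/2}$. This gives the formula with the constant
\[
(\pi D)^{-j/2}\,\Gamma(\tfrac D2)/\Gamma(\tfrac{D-j}2)=(2\pi)^{-j/2}\big(1+O(j^2/D)\big).\qedhere
\]
\end{proof}

\subsection{A lemma on Gaussian fields on spheres}
For a monomial $\xi$, the following comparison appears in \cite{Sto}.

\begin{lemma}\label{lem:slepian}
Let $X$ be a centered Gaussian field on $S^{p-1}$ with covariance $\xi(\langle y,y'\rangle)$, where $\xi$ is a polynomial with nonnegative coefficients. Put $v=\xi(1)$ and $w=\xi'(1)$. For all $\beta,\zeta>0$,
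\[
\log\EE\, e^{\beta\max X}\le\frac{\beta^2}2\Big(v+\frac w\zeta\Big)+\frac p2\log(1+\zeta).
\]
\end{lemma}

\begin{proof}
Let $\gamma\in\R$ and $G\in\R^p$ be standard Gaussians, independent of each other and of $X$. The fields $X(y)+\sqrt w\gamma$ and $\sqrt w\langle G,y\rangle+\sqrt v\gamma$ have the same variance. The first has the larger covariance, because $t^j\ge1-j(1-t)$ on $[-1,1]$. By Slepian's lemma,
\[
e^{\beta^2w/2}\,\EE e^{\beta\max X}\le e^{\beta^2v/2}\,\EE e^{\beta\sqrt w|G|}.
\]
Now use $\beta\sqrt w|G|\le\frac{1+\zeta}{2\zeta}\beta^2w+\frac{\zeta}{2(1+\zeta)}|G|^2$.
\end{proof}

If $p\le n+1$, $\zeta$ is fixed and $v,w$ are bounded, Markov's inequality gives, whp,
\begin{equation}\label{eq:slep}
\max X\le\sqrt n\Big(\sqrt{(v+w/\zeta)\log(1+\zeta)}+o(1)\Big).
\end{equation}
In particular $\max_{S^n}|T|\le(E+o(1))\sqrt n$ whp.

\subsection{The functions in the formula}
For $t\ge b$ define $\mu=\mu(t)\in(0,1)$ and $g(t)$ by
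\[
t=\sqrt\kappa\,(\mu+\mu^{-1}),\qquad g(t)=\tfrac12(1+\mu^2)-\log\mu+\tfrac12\log(d-1).
\]
For fixed $K\ge1$ let $\alpha_K>b\sqrt n$ solve $\Lambda(\alpha_K)=K$. Let $\Phi_r^K(u)$ be the part of the integral \eqref{eq:Phi} where $a_r\ge\alpha_K$, and put
\[
W(s)=s^{r-1}\omega(s)\,h(s/\sqrt r)^r .
\]
The next lemma, which also justifies these definitions, is proved in Appendix~\ref{app:scalar}.

\begin{lemma}\label{lem:scalar}\leavevmode
\begin{enumerate}
\item[(a)] The minimum in \eqref{eq:E} is attained at a unique $\zeta_0$, and $E>2\sqrt\kappa$. The function $g$ is concave, $tg'(t)=1+\mu^2$, $g(E)=E^2/2$, and $\lambda:=E-g'(E)=E/(1+d/\zeta_0)$.
\item[(b)] Uniformly for $a=t\sqrt n$ with $t\ge b$, we have $h(a)\asymp e^{ng(t)}$ and $ah'(a)/h(a)=n(1+\mu^2)+O(1)$.
\item[(c)] For $s\ge b\sqrt{rn}$ and $\gamma\ge1$, we have $\gamma^{-D}W(s)\le W(\gamma s)\le\gamma^{-cn}W(s)$.
\item[(d)] We have $\alpha_1=E\sqrt n+O(\tau)$, and $\Lambda(\alpha_1+t/\sqrt n)\to e^{-\lambda t}$ for every $t\in\R$.
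\item[(e)] For $u\ge\sqrt r\alpha_K$,
\[
e^{-K}n^{-C}\int_u^\infty W\le\Phi_r^K(u)\le\Phi_r(u)\le C\int_u^\infty W,
\]
and the region $a_1>(1+\tau)a_r$ contributes $o(\Phi_r^K(u))$ to $\Phi_r(u)$.
\end{enumerate}
\end{lemma}

\section{The secant variety}\label{sec:secant}

\begin{definition}
Consider a tuple of rank--one tensors $S_i=\varepsilon_ia_ix_i^d$, with $\varepsilon_i=\pm1$ and $|x_i|=1$, ordered so that $a_1\ge\dots\ge a_r>0$. It is \emph{regular} if $a_1\le(1+\tau)a_r$ and $|\langle x_i,x_j\rangle|\le\tau$ for $i\ne j$.
\end{definition}

The sum $S$ of a regular tuple satisfies $|S|=|a|(1+O(\tau^3))$. This section shows that the rest of $\sigma_r$ can be discarded.

\begin{proposition}\label{prop:bad}
Let $u\ge\sqrt r\alpha_K$. The probability that $R_r(T)\ge u$ and that some nearest point of $\sigma_r$ to $T$ is not the sum of a regular tuple is $o(\Phi_r^K(u))$.
\end{proposition}

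For $r=1$ there is nothing to prove, so let $r\ge2$. A \emph{shape} is a unit tensor $\Theta=\sum_i\varepsilon_ig_i^d$, where $g_1,\dots,g_r$ is a basis of $\R^r\subset\R^{n+1}$. Its slices $\Theta_\iota$, for $\iota\in\{1,\dots,r\}^{d-2}$, are symmetric $r\times r$ matrices. Put
\[
M=M(\Theta)=\sum_\iota\Theta_\iota^2,\qquad \varsigma=\tr M^{1/2}.
\]
Then $M>0$ and $\tr M=1$, so $\varsigma\le\sqrt r$. For a linear map $B$ defined on $\R^r$, let $(B\otimes I)\Theta$ denote its action on the first factor, and $B\cdot\Theta$ the sum of its actions on the $d$ factors. Since $d\ge3$, the tensors $\sym(g_i^{d-1}\otimes g_j)$ are linearly independent. Hence $B\cdot\Theta\ne0$ for every nonzero $r\times r$ matrix $B$.

\begin{lemma}\label{lem:stab}
If the terms $\varepsilon_ig_i^d$ do not form a regular tuple, then $\sqrt r-\varsigma\ge c\tau^2$.
\end{lemma}

\begin{proof}
We use the convexity argument of Kempf and Ness \cite{KN}. Up to a scalar and an orthogonal map, the matrix $(g_1,\dots,g_r)$ is $e^{tB}$, where $B$ is symmetric and traceless, $|B|=1$ and $t\ge0$. The hypothesis forces $t\ge c\tau$. Let $\Theta_0=\sum\varepsilon_ie_i^d$ and $\psi(s)=\log|(e^{sB})^{\otimes d}\Theta_0|^2$. This function is convex, with $\psi'(0)=0$ and $\psi''(0)=4|B\cdot\Theta_0|^2/r>0$. By compactness in $B$, we get $\psi'(t)\ge c\min(t,1)$. On the other hand,
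\[
\psi'(t)=2d\tr(BM)\le2d\,|M-I/r|\le4d\,|M^{1/2}-I/\sqrt r|=4d\sqrt{2(1-\varsigma/\sqrt r)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:orbit}
Put $\ell=r(r+1)/2-1$. For every shape $\Theta$ and every $u\ge b\sqrt{rn}$, the probability that $T$ makes an angle at most $\operatorname{arccot}(u/\sqrt D)$ with the $O(n+1)$--orbit of $\Theta$ is at most
\[
n^Ce^{-n(\sqrt r-\varsigma)/2}\int_u^\infty s^{-\ell}W(s)\,ds .
\]
\end{lemma}

\begin{proof}
Let $n'=n+1-r$. Parametrize the cone over the orbit by $(a,U)\mapsto aU^{\otimes d}\Theta$, where $U$ runs over the Stiefel manifold ${\rm St}$ of isometries $\R^r\to\R^{n+1}$. A tangent vector to ${\rm St}$ at the inclusion is a pair $(A,Y)$, with $A$ antisymmetric of size $r$ and $Y\in\R^{n'\times r}$. We use the metric $|A|^2+|Y|^2$. Then $\Vol({\rm St})$ is a constant times $\prod_{i=0}^{r-1}\Vol(S^{n-i})$, so that
\begin{equation}\label{eq:st}
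(2\pi)^{-(1+\dim{\rm St})/2}\Vol({\rm St})\le n^C(e/n)^{rn/2}.
\end{equation}
The image vectors $A\cdot\Theta$ and $Y\cdot\Theta$ are orthogonal, and $|Y\cdot\Theta|^2=d\tr(YMY^t)$. In particular the parametrization is an immersion.

Let $\mathbf g$ be the matrix of the metric induced on ${\rm St}$ at $a=1$, and let $H$ be minus the Hessian of $U\mapsto\langle a\Theta+\eta,U^{\otimes d}\Theta\rangle$. In Lemma~\ref{lem:area} we have
\[
\det(I-L_{p,\eta})\,d{\rm vol}=(\det\mathbf g)^{-1/2}\det H\,da\,dU .
\]
At a nearest point $H\ge0$, so it suffices to count critical points with $H\ge0$ and $a\ge u$.

Choose an orthonormal basis $A_j$ of the antisymmetric matrices such that the $A_j\cdot\Theta$ are orthogonal. The corresponding diagonal entries of $H$ are at most
\[
|\langle a\Theta+\eta,A_j\cdot(A_j\cdot\Theta)\rangle|\le d(a+\sqrt D)\,|A_j\cdot\Theta| .
\]
Along a curve $U(t)=(I-\frac{t^2}2Y^tY,\ tY)+O(t^3)$ we find $H(Y,Y)=d\,Q_0(Y)$, where
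\[
Q_0(Y)=a\tr(YMY^t)+\langle\eta,(Y^tY\otimes I)\Theta\rangle-(d-1)\langle\eta,(Y\otimes Y\otimes I)\Theta\rangle .
\]
Put $Q(Y)=Q_0(YM^{-1/4})$, so that $\det Q=(\det M)^{-n'/2}\det Q_0$. When $H\ge0$, the inequalities of Fischer and Hadamard give
\begin{equation}\label{eq:fischer}
(\det\mathbf g)^{-1/2}\det H\le n^Ca^{r(r-1)/2}d^{rn'/2}\det Q .
\end{equation}
Let $t=a/\sqrt{rn}$, $\mu=\mu(t)$ and $\beta=\mu/\sqrt{\kappa n}$. Then $\beta a=\sqrt r(1+\mu^2)$. In Appendix~\ref{app:det} we prove that
\begin{equation}\label{eq:det}
\EE\big[\one_{Q\ge0}\det Q\big]\le n^C\beta^{-rn'}e^{rn\mu^2/2}e^{-n(\sqrt r-\varsigma)/2}.
\end{equation}
Since $\beta^{-rn'}\asymp\beta^{-rn}a^{-r(r-1)}$, the bounds \eqref{eq:st}--\eqref{eq:det} show that the integrand in $a$ is at most
\[
n^C\omega(a)\,a^{-r(r-1)/2}e^{rng(t)}e^{-n(\sqrt r-\varsigma)/2}.
\]
Lemma~\ref{lem:scalar}(b) concludes the proof.
\end{proof}

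\begin{proof}[Proof of Proposition~\ref{prop:bad}]
Let $\mathcal F$ be the set of shapes for which $(g_1,\dots,g_r)$ is triangular and the terms do not form a regular tuple. Sums of $r$ terms with independent vectors are dense in $\sigma_r$, and the unit sums of regular tuples form a compact set. By Gram--Schmidt, every other unit point of $\sigma_r$ is therefore in the closure of the union of the orbits of the shapes in $\mathcal F$.

The set $\mathcal F$ lies in a bounded semialgebraic set of dimension at most $\ell$ that does not depend on $n$. Such a set is covered by $Cz^{-\ell}$ balls of radius $z$, for each $z\le1$ \cite[Ch.~5]{YC}. So $\mathcal F$ contains a net of angular mesh $z=1/(D^2u)$ with at most $n^Cu^\ell$ points.

Put $\gamma=1+1/D$. At $\theta=\operatorname{arccot}(s/\sqrt D)$ with $1\le s\le u$, the derivative of $\log\tan\theta$ is at most $2\sqrt D\,u$. It follows that
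\[
\operatorname{arccot}(u/\sqrt D)+z\le\operatorname{arccot}\big(u/(\gamma\sqrt D)\big).
\]
By Lemmas~\ref{lem:stab} and~\ref{lem:orbit}, and then Lemma~\ref{lem:scalar}(c), the probability in question is at most
\[
n^Ce^{-c\log^2n}\int_{u/\gamma}^\infty W\le\gamma^Dn^Ce^{-c\log^2n}\int_u^\infty W .
\]
This is $o(\Phi_r^K(u))$ by Lemma~\ref{lem:scalar}(e).
\end{proof}

\section{The second fundamental form at a regular point}\label{sec:jac}

In this section and the next we fix a regular tuple with $a_r\ge\alpha_K$ and sum $S$. Thus $a_r\ge(E-o(1))\sqrt n$. Let $\mathcal T_i$ be the tangent space of $\cV$ at $S_i$, and let $\Gamma$ be the Gram operator of the sum map $\bigoplus\mathcal T_i\to\cH$. Its diagonal blocks are identities. With $t=\langle x_i,x_j\rangle$ we have
\begin{equation}\label{eq:gram}
d\,\big\langle\sym(x_i^{d-1}\otimes v),\sym(x_j^{d-1}\otimes w)\big\rangle=t^{d-1}\langle v,w\rangle+(d-1)t^{d-2}\langle v,x_j\rangle\langle x_i,w\rangle .
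\end{equation}
Hence the Frobenius norm of $\Gamma-I$ is $O(\sqrt n\tau^2)=o(1)$, and the sum map $(\cV\setminus0)^r\to\cH$ is an immersion at our tuple.

Let $\pi$ be the orthogonal projection onto $\sum\mathcal T_i$. We build the normal vector of Lemma~\ref{lem:area} from an auxiliary standard Gaussian $T$:
\[
\eta_0=T-\pi T,\qquad\eta=\sqrt D\,\eta_0/|\eta_0|=\big(1+O_\PP(D^{-1/2})\big)\eta_0 .
\]
We can write $\pi T=\sum_j\sym(x_j^{d-1}\otimes v_j)$. The vector $(v_1,\dots,v_r)$ is centered Gaussian, is independent of $\eta_0$, and has covariance of bounded operator norm.

With respect to the product volume on $(\cV\setminus0)^r$, the signed Jacobian in Lemma~\ref{lem:area} is
\[
J=\frac{\det(\Gamma-\cL)}{\sqrt{\det\Gamma}},\qquad\cL=\bigoplus_i\big(0\oplus\varepsilon_iL_{x_i}(\eta)/a_i\big).
\]
At a local minimum of the distance we have $\Gamma-\cL\ge0$. Put $\widehat J=J\,\one_{\Gamma-\cL\ge0}/\prod_i\rho(a_i)$.

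\begin{proposition}\label{prop:jac}
We have $\EE\widehat J^{\,2}\le C$. For every $O(n+1)$--invariant event $\mathcal E$ determined by $T$, we have $\EE[\widehat J\one_{\mathcal E}]=\PP(\mathcal E)+o(1)$. For $r=1$ we also have $\EE J\sim\rho(a_1)$.
\end{proposition}

\begin{proof}
\emph{Step 1: regularization.} For $Z\in\cH$ put
\[
\phi_i(Z)=\tr f_i\big(\varepsilon_iL_{x_i}(Z)\big),\qquad f_i(s)=\log\max\big(|1-s/a_i|,\ 1-b\sqrt n/a_i\big).
\]
The function $f_i$ is $C/\sqrt n$--Lipschitz. By Lidskii's inequality, $\tr f_i$ is $C/\sqrt n$--Lipschitz for the nuclear norm, so $\phi_i$ is $C$--Lipschitz on $\cH$. By Gaussian concentration, $Z_i=e^{\phi_i(T)}/\EE e^{\phi_i(T)}$ and $1/Z_i$ are bounded in every $L^p$. Moreover $|\det(I-L/a_i)|\le e^{\tr f_i(L)}$, and $\det(I-L/a_i)=e^{\tr f_i(L)}$ when $\|L\|_{\rm op}\le b\sqrt n$. By Cauchy--Schwarz, $\rho(a_i)\sim\EE e^{\phi_i(T)}$.

\emph{Step 2: factorization.} The term $j=i$ of $\pi T$ does not contribute to $L_{x_i}(\pi T)$. A term $j\ne i$ contributes the restriction to $x_i^\perp$ of
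\[
\kappa\big[t^{d-2}(x_j\otimes v_j+v_j\otimes x_j)+(d-2)t^{d-3}\langle v_j,x_i\rangle\,x_j\otimes x_j\big],
\]
whose nuclear norm is $O_\PP(\log n)$. The nuclear norm of $L_{x_i}(\eta-\eta_0)$ is $O_\PP(n^{3/2}D^{-1/2})=O_\PP(1)$. So $\phi_i(\eta)-\phi_i(T)\to0$ in probability, and whp
\begin{equation}\label{eq:op}
\|L_{x_i}(\eta)\|_{\rm op}\le b\sqrt n\qquad\text{for all }i.
\end{equation}
On this event the matrix $(I-\cL)^{-1/2}(\Gamma-I)(I-\cL)^{-1/2}$ has Frobenius norm $o(1)$. It has trace zero, because its diagonal blocks vanish. The same two facts hold for $\Gamma-I$. Therefore $\Gamma-\cL>0$ and $J\sim\det(I-\cL)$, and we conclude that $\widehat J-\prod Z_i\to0$ in probability.

By Fischer's inequality, $\widehat J\le C\prod_i\big(e^{\phi_i(\eta)}/\EE e^{\phi_i(T)}\big)$. The median of $\phi_i(\eta)$ is $\log\EE e^{\phi_i(T)}+O(1)$, so concentration on the sphere bounds this product in every $L^p$. Thus $\widehat J-\prod Z_i\to0$ in $L^2$. For $r=1$ the same argument applies to $J/\rho(a_1)$, since $|J|\le e^{\phi_1(\eta)}$.

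\emph{Step 3: independence.} For a unit vector $x$, define $Z(x)$ like $Z_1$ but with $x$ in place of $x_1$. We claim that
\begin{equation}\label{eq:cov}
|{\rm Cov}(Z(x),Z(x'))|\le C\big(|\langle x,x'\rangle|+n^{-1/2}\big).
\end{equation}
The variable $Z(x)$ is a conjugation--invariant function of $L_x(T)$, and its gradient is bounded in $L^2$. By invariance, the part of the gradient in one row and column has mean square $O(1/n)$. The Gaussian Poincar\'e inequality then shows that $Z(x)$ is within $O(n^{-1/2})$ in $L^2$ of its conditional expectation given the compression of $L_x(T)$ to $\{x,x'\}^\perp$. The same holds for $Z(x')$. The two compressions are GOE matrices with entrywise correlation $\langle x,x'\rangle^{d-2}$, so expanding in Hermite polynomials gives \eqref{eq:cov}.

The variable $X=Z_2\cdots Z_r\one_{\mathcal E}$ is invariant under the orthogonal maps $O$ fixing $x_2,\dots,x_r$. Hence $\EE[Z_1X]=\EE[\overline ZX]$, where $\overline Z$ is the Haar average of $Z(Ox_1)$. Two independent copies of $Ox_1$ have inner product $o(1)$ in mean, so \eqref{eq:cov} gives $\overline Z\to1$ in $L^2$. Thus $\EE[Z_1X]=\EE X+o(1)$. The factors $Z_2,\dots,Z_r$ are removed in the same way.
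\end{proof}

Taking $r=1$ in Lemma~\ref{lem:area} and Proposition~\ref{prop:jac}, and using \eqref{eq:hrho}, we obtain for every fixed $K$
\begin{equation}\label{eq:anti}
\PP\{a\le R_1\le a'\}\le C\big(\Lambda(a)-\Lambda(a')\big)\qquad(\alpha_K\le a\le a').
\end{equation}

\section{The nearest point beyond the reach}\label{sec:near}

We keep the same notation, assume that $a_1>\dots>a_r$, and put $T^*=S+\eta$. Consider the following events.
\begin{itemize}
\item[$\mathcal N_1$:] $S$ is a nearest point of $\sigma_r$ to $T^*$.
\item[$\mathcal N_2$:] Every other regular tuple that is critical for $T^*$ has its sum strictly farther from $T^*$ than $S$ is.
\end{itemize}

\begin{proposition}\label{prop:near}
With high probability, $\mathcal N_1$ implies $R_1(T)<a_r$, and $R_1(T)<a_r$ implies $\mathcal N_2$.
\end{proposition}

We first locate the large values of $T^*$ by slicing the sphere according to $q(y)=(\langle x_i,y\rangle)_{i\le r}$. For one vector such slices are the bands of \cite{Sub}. Whp $|v_j|\le C\sqrt n$ for all $j$, and hence $\max_{S^n}|\eta_0|\le C\sqrt n$. By polarization, the norms of $\eta_0$ and $\eta$ as multilinear forms are then at most $C\sqrt n$, and so are their Lipschitz constants on $S^n$.

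\begin{lemma}\label{lem:macro}
For each $\epsilon>0$ there is $c_\epsilon>0$ such that whp $|T^*(y)|\le(1-c_\epsilon)a_r$ for all $y\in S^n$ with $q(y)$ at distance at least $\epsilon$ from $\{0,\pm e_1,\dots,\pm e_r\}$.
\end{lemma}

\begin{proof}
Let $\tilde x_i=x_i+O(\tau)$ be an orthonormal basis of the span of the $x_i$. By the Lipschitz bound and compactness, it suffices to treat a single slice
\[
y=y_0+\sqrt{1-s}\,y',\qquad y_0=\sum q_i\tilde x_i,\qquad s=|q|^2\le1 .
\]
Here $q\notin\{0,\pm e_1,\dots,\pm e_r\}$ is fixed, and $y'$ runs over the unit vectors orthogonal to all $x_i$. Put $A=\sum|q_i|^d$ and $m=\sum q_i^{2d-2}$. On the slice, $|S(y)|\le(A+o(1))a_r$.

Expand $y^d$ by its degree in $y'$. The projection $\pi$ preserves this grading and vanishes in degrees two and higher. The part of degree one has squared norm $d(1-s)s^{d-1}$, and its projection has squared norm $d(1-s)(m+o(1))$. So $\eta_0(y)-\eta_0(y_0)$ is a field in $y'$ as in Lemma~\ref{lem:slepian}, with parameters tending to
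\[
v=1-s^d-d(1-s)m,\qquad w=d(1-s)(1-m).
\]
Also $\eta_0(y_0)=O_\PP(1)$. If $s=1$, then $v=w=0$ and $A<1$, and we are done.

For $0<s<1$ put $\zeta'=(1-s)\zeta_0$ and $\zeta''=s\zeta_0/(1+\zeta')$, so that $(1+\zeta')(1+\zeta'')=1+\zeta_0$. By \eqref{eq:slep} and $a_r\ge(E-o(1))\sqrt n$, it suffices to prove
\begin{equation}\label{eq:key}
\sqrt{(v+w/\zeta')\log(1+\zeta')}+EA<E .
\end{equation}
Since $\zeta''\ne\zeta_0$, we have $E^2<(1+d/\zeta'')\log(1+\zeta'')$. By Cauchy--Schwarz, the square of the left side of \eqref{eq:key} is strictly less than $\log(1+\zeta_0)$ times
\[
v+\frac w{\zeta'}+A^2\Big(1+\frac d{\zeta''}\Big)
=1+\frac d{\zeta_0}-(s^d-A^2)-d\Big(m-\frac{A^2}s\Big)\Big(\frac1{\zeta_0}+1-s\Big).
\]
As $A^2\le s^d$ and $A^2\le sm$, this is at most $1+d/\zeta_0$, which proves \eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lem:micro}
Let $\epsilon>0$ be small and let $\Omega=\{y\in S^n:|q(y)|\le\epsilon\}$. The following hold whp.
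\begin{enumerate}
\item[(i)] If $R_1(T)\ge a_r$, then $\max_{S^n}|S_r+\eta|>a_r$.
\item[(ii)] If $R_1(T)<a_r$, then $\max_\Omega|T^*|\le a_r-n^{-3/4}$.
\item[(iii)] If $a_r>2E\sqrt n$, then $\max_\Omega|T^*|\le2a_r/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\dist(T,\cV)^2=|T|^2-\max|T|^2$, we have $R_1(T)=\max|T|+O_\PP(1/n)$. If $a_r>2E\sqrt n$, then whp $R_1(T)<a_r$ and $|T^*|\le(E+C\epsilon^2+o(1))\sqrt n+C\epsilon^3a_r$ on $\Omega$. This gives all three claims, so assume $a_r\le2E\sqrt n$.

Condition on $\pi T$. Let $\mathcal W$ be the span of the $x_j$ and the $v_j$, and let $\varrho(y)$ be the norm of the projection of $y$ to $\mathcal W$. Consider the slice of $S^n$ on which this projection is a given vector of norm $\varrho$. Adding to $\eta_0$ an independent copy of $\pi T$ yields a standard Gaussian tensor independent of $\mathcal W$. On the slice, that tensor has $v=1$ and $w=d(1-\varrho^2)$. Jensen's inequality and Lemma~\ref{lem:slepian}, with $\beta=\lambda\sqrt n$ and $\zeta=\zeta_0$, give
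\[
\log\EE\exp\big(\lambda\sqrt n\max_{\rm slice}(\pm\eta_0)\big)\le n\lambda E-cn\varrho^2 .
\]
Here we used $\lambda^2(1+d/\zeta_0)=\log(1+\zeta_0)=\lambda E$. Take a union bound over an $n^{-2}$--net of the unit ball of $\mathcal W$, which has at most $n^C$ points. The corresponding slices are $O(1/n)$--dense in $S^n$. By the Lipschitz bound, whp
\begin{equation}\label{eq:parabola}
|\eta_0(y)|\le E\sqrt n-c\sqrt n\,\varrho(y)^2+C\tau\qquad\text{for all }y\in S^n .
\end{equation}

Let $Z$ be any of $T$, $T^*$ and $S_r+\eta$. Whp, uniformly in $y$,
\[
|Z(y)-\eta_0(y)|\le C\sqrt n\,|q(y)|^2\varrho(y)+(\log n)/n .
\]
On $\Omega$ we have $|q|\le\min(\epsilon,2\varrho)$. If $\epsilon$ is small, \eqref{eq:parabola} therefore gives
\[
|Z(y)|\le a_-:=E\sqrt n-(\log n)^{3/2}/\sqrt n\qquad\text{for $y\in\Omega$ with $\varrho(y)\ge\tau$}.
\]
For $\varrho(y)\le\tau$ we have $|Z(y)-\eta_0(y)|\le C\sqrt n\tau^3=o(n^{-3/4})$. So whp the three numbers $\max(a_-,\max_\Omega|Z|)$ agree up to $o(n^{-3/4})$.

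By rotation invariance, whp $|T|$ attains its maximum in $\Omega$. By \eqref{eq:anti} with $2K$ in place of $K$, and Lemma~\ref{lem:scalar}(d), whp $|R_1(T)-a_r|>2n^{-3/4}$. Finally $a_r-a_-\ge n^{-1/2}$. Claims (i) and (ii) follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
Fix a small $\epsilon$, and assume \eqref{eq:op} and the conclusions of the two lemmas. If $R_1(T)\ge a_r$, replace $S_r$ by a best rank--one approximation of $S_r+\eta$. The squared distance to $T^*$ becomes $|\eta|^2+a_r^2-\max|S_r+\eta|^2<|\eta|^2$, so $\mathcal N_1$ fails.

Now let $R_1(T)<a_r$. Suppose that a different regular tuple $S_i'=\varepsilon_i'a_i'(x_i')^d$ is critical for $T^*$, and that $\eta'=T^*-S'$ satisfies $|\eta'|\le|\eta|$. By Pythagoras $|S'|\ge|S|$, so $a_i'\ge(1-o(1))a_r$ for all $i$. Criticality gives
\begin{equation}\label{eq:crit}
T^*(x_i')=S'(x_i')=\varepsilon_i'a_i'\big(1+O(\tau^3)\big).
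\end{equation}
By Lemma~\ref{lem:macro}, each $x_i'$ either lies in $\Omega$ or is within $O(\sqrt\epsilon)$ of some $\pm x_j$. In the second case, different $i$ give different $j$. After relabelling and changing the signs of the $x_i'$, there is thus a partition $\{1,\dots,r\}=\mathsf I\sqcup\mathsf J$ with two properties. For $i\in\mathsf I$, the angle $\theta_i$ between $x_i$ and $x_i'$ is $O(\sqrt\epsilon)$. For $i\in\mathsf J$, we have $x_i'\in\Omega$.

For $i\in\mathsf I$, \eqref{eq:crit} gives $\varepsilon_i'=\varepsilon_i$ and $a_i'=a_i(1+O(\sqrt\epsilon))$. Put $\Delta_i=S_i-S_i'$ and $\Delta=\sum_{\mathsf I}\Delta_i$. Then
\[
|\Delta_i|^2\ge2a_ia_i'(1-\cos^d\theta_i)\ge(1-C\epsilon)\,d\,a_ia_i'\theta_i^2 .
\]
Since $\eta\perp\mathcal T_i$, Taylor expansion and \eqref{eq:op} give
\[
2|\langle\eta,\Delta_i\rangle|=2a_i'|\eta(x_i')|\le d\,a_i'(b+C\sqrt\epsilon)\sqrt n\,\theta_i^2\le\big(b/E+C\sqrt\epsilon\big)|\Delta_i|^2 .
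\]
Write $\Delta_i$ as the integral of the velocity of a path in $\cV$ of length $O(|\Delta_i|)$, whose direction stays within angle $\theta_i$ of $x_i$. For $j\ne i$, formula \eqref{eq:gram} yields
\begin{gather*}
|\langle\Delta_i,\Delta_j\rangle|\le C\sqrt\epsilon\,|\Delta_i||\Delta_j|\qquad(j\in\mathsf I),\\
|\langle S_j,\Delta_i\rangle|\le Ca_r(\tau+\theta_i)^2|\Delta_i|\le Ca_r\tau^2|\Delta_i|+C\sqrt\epsilon\,|\Delta_i|^2\qquad(j\in\mathsf J).
\end{gather*}
Let $S_{\mathsf J}$ and $S'_{\mathsf J}$ be the sums over $\mathsf J$. Taking squared norms in $\eta'+S'_{\mathsf J}=\eta+S_{\mathsf J}+\Delta$, we get
\[
|\eta'|^2-|\eta|^2=|S_{\mathsf J}|^2-|S'_{\mathsf J}|^2+|\Delta|^2+2\langle\eta,\Delta\rangle+2\langle S_{\mathsf J},\Delta\rangle .
\]
Recall that $b<E$ and that $\epsilon$ is small. If $\mathsf J$ is empty, the right side is at least $c\sum|\Delta_i|^2>0$. Otherwise $a_r\le2E\sqrt n$, by Lemma~\ref{lem:micro}(iii). Then Lemma~\ref{lem:micro}(ii) and \eqref{eq:crit} give $|S_{\mathsf J}|^2-|S'_{\mathsf J}|^2\ge cn^{-1/4}-Cn\tau^3$, while the remaining terms add up to at least $-Cn\tau^4$. In both cases $|\eta'|>|\eta|$, a contradiction.
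\end{proof}

\section{The volume of the tubular neighbourhood}\label{sec:vol}

\subsection{The main term}
Put $G(a)=\PP\{R_1<a\}$. Propositions~\ref{prop:jac} and~\ref{prop:near} and Cauchy--Schwarz give
\begin{equation}\label{eq:palm}
\EE[\widehat J\one_{\mathcal N_1}]\le G(a_r)+o(1),\qquad\EE[\widehat J\one_{\mathcal N_2}]\ge G(a_r)-o(1).
\end{equation}
For a regular tuple put $\tilde a=a|S|/|a|=a(1+O(\tau^3))$. For fixed $\varepsilon_i$ and $x_i$, the map $a\mapsto\tilde a$ rescales each ray, so its Jacobian is $1+o(1)$. Suppose that $\tilde a_r\ge\alpha_K$. Since $n\tau^3\to0$, Lemma~\ref{lem:scalar}(b,d) and \eqref{eq:anti} show that $a_r\ge\alpha_{2K}$, $h(a_i)\sim h(\tilde a_i)$ and $G(a_r)=G(\tilde a_r)+o(1)$. Note also that the conditions $|\langle x_i,x_j\rangle|\le\tau$ hold on a fraction $1-o(1)$ of $V^r$.

Let $u\ge\sqrt r\alpha_K$. Let $\mathcal A^K$ be the event that a nearest point of $\sigma_r$ to $T$ is the sum of a regular tuple with $|S|\ge u$ and $\tilde a_r\ge\alpha_K$, in the scaling $|T-S|=\sqrt D$. Count the critical regular tuples satisfying these two inequalities. On $\mathcal A^K$, at least one of them has property $\mathcal N_1$. At most one of them has property $\mathcal N_2$, and if there is one then $R_r\ge u$. We apply Lemma~\ref{lem:area}, \eqref{eq:hrho} and \eqref{eq:palm}, and integrate in the variable $\tilde a$. This bounds $\PP(\mathcal A^K)$ from above, and $\PP\{R_r\ge u\}$ from below, by expressions of the form
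\begin{equation}\label{eq:I}
\int_{\substack{(1+\tau)a_r\ge a_1>\dots>a_r\ge\alpha_K\\ |a|\ge u}}\big(G(a_r)+o(1)\big)\,\omega(|a|)\prod_ih(a_i)\,da .
\end{equation}

For $r=1$ the two events coincide, so
\[
1-G(u)=\int_u^\infty(G+o(1))\,\omega h\qquad(u\ge\alpha_K).
\]
The function $e^{-\Lambda}$ solves this equation without the error term, and $\omega h$ has mass $K$ on $[\alpha_K,\infty)$. Gronwall's inequality gives $G=e^{-\Lambda}+o(1)$ there. As $e^{-\Lambda}\ge e^{-K}$, this is also a relative estimate. Inserting it in \eqref{eq:I} and using Lemma~\ref{lem:scalar}(e), we obtain for every $r$
\begin{equation}\label{eq:mainterm}
\PP(\mathcal A^K)\le(1+o(1))\Phi_r^K(u),\qquad\PP\{R_r\ge u\}\ge(1-o(1))\Phi_r^K(u).
\end{equation}

\subsection{Removing the cutoff}
Let $A_1>A_2>\cdots$ be the points of a Poisson process of intensity $\omega h$ on $(b\sqrt n,\infty)$. Let $p_r(u)$ be the probability that $A_r$ exists and $A_1^2+\dots+A_r^2\ge u^2$. This is the integral \eqref{eq:Phi} with $\prod\omega(a_i)$ in place of $\omega(|a|)$.

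\begin{lemma}\label{lem:poisson}
Fix $C_0>E\sqrt r$ and $K_0\ge1$. Uniformly for $0\le u\le C_0\sqrt n$, we have $\Phi_r(u)\sim p_r(u)$. If $r\ge2$ and $u'=(u^2-\alpha_K^2-1)^{1/2}$, then
\[
\lim_{K\to\infty}\ \limsup_{n\to\infty}\ \sup_{\sqrt r\alpha_{K_0}\le u\le C_0\sqrt n}\ \frac{p_{r-1}(u')}{p_r(u)}=0 .
\]
\end{lemma}

\begin{proof}
We always have $\prod\omega(a_i)\le\omega(|a|)$, and the ratio tends to $1$ for $|a|\le2C_0\sqrt n$. By Lemma~\ref{lem:scalar}(c,e), $\Phi_r(2C_0\sqrt n)=o(\Phi_r(C_0\sqrt n))$. This proves the first claim.

Let $j_r(u)=\PP\{\xi_1^2+\dots+\xi_r^2\ge u^2\}$, where the $\xi_i$ are independent with density $\omega h$ on $(\alpha_1,\infty)$. Restricting the integral to $a_r\ge\alpha_1$ gives $p_r\ge j_r/(e\,r!)$. Increasing events of a Poisson process are positively correlated \cite[Theorem~20.4]{LP}, so $p_r(u)\,\PP\{A_r\ge\alpha_1\}\le j_r(u)$. Hence $p_r\asymp j_r$.

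With $v^2=\max(u^2-\alpha_1^2,(r-1)\alpha_1^2)$ we have $j_r(u)\ge j_{r-1}(v)$. For $\gamma\ge1$ we also have
\[
j_{r-1}(\gamma v)\le r\gamma^{1-cn}j_{r-1}(v).
\]
Indeed, on the event on the left the largest variable is at least $\gamma\alpha_1$. Dividing it by $\gamma$ leads into the event on the right, and Lemma~\ref{lem:scalar}(c) for rank one compares the densities. Finally, Lemma~\ref{lem:scalar}(d) gives
\[
u'^2-v^2\ge\frac{2E}\lambda\big(\log K-r\log K_0\big)-1-o(1).
\]
Since $v^2=O(n)$, the choice $\gamma=u'/v$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $r$. Fix $K_0\ge1$, and first let $u\ge\sqrt r\alpha_{K_0}$. For $r=1$, \eqref{eq:mainterm} with $K=K_0$ gives $\PP\{R_1\ge u\}\sim\Phi_1(u)$.

For $r\ge2$ take $K\ge K_0$. By Proposition~\ref{prop:bad}, \eqref{eq:mainterm} and Lemma~\ref{lem:scalar}(e), only two contributions remain to be bounded:
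\begin{enumerate}
\item[(1)] the part of $\Phi_r(u)$ where $a_r<\alpha_K$ and $a_1\le(1+\tau)a_r$;
\item[(2)] the probability that a nearest point is the sum of a regular tuple with $|S|\ge u$ and $\tilde a_r<\alpha_K$.
\end{enumerate}
Both involve only vectors with $|a|\le C_0\sqrt n$, where $C_0=2E\sqrt r$, and both vanish for $u>C_0\sqrt n$. The first is at most $(1+o(1))p_{r-1}(u')$. In the second, dropping $S_r$ shows that $\dist(T,\sigma_{r-1})^2\le D+a_r^2$, whence
\[
R_{r-1}^2\ge\frac{D(|S|^2-a_r^2)}{D+a_r^2}\ge u'^2 .
\]
By induction and Lemma~\ref{lem:poisson}, this event also has probability at most $(1+o(1))p_{r-1}(u')$. Let $n\to\infty$ and then $K\to\infty$. Lemma~\ref{lem:poisson} gives $\PP\{R_r\ge u\}\sim\Phi_r(u)$, uniformly for $u\ge\sqrt r\alpha_{K_0}$.

For $u\le\sqrt r\alpha_{K_0}$ and any $r\ge1$, monotonicity in $u$ and Lemma~\ref{lem:poisson} show that both quantities lie between $\PP\{{\rm Poisson}(K_0)\ge r\}-o(1)$ and $1+o(1)$. Letting $K_0\to\infty$ completes the proof.
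\end{proof}

\subsection{The two corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:closed}]
The hypothesis gives $u_\delta/n\to\infty$. By Lemma~\ref{lem:scalar}(e) we may restrict \eqref{eq:Phi} to $a_1\le(1+\tau)a_r$. There $\Lambda(a_r)\to0$. Also $\rho(a_i)\to1$, because the zeros of $\He_n$ are symmetric and of size $O(\sqrt n)$.

After replacing $\rho$ and $e^{-\Lambda}$ by $1$, we may integrate over all $a_1>\dots>a_r>0$ with $|a|\ge u_\delta$. Indeed, $\prod(\sqrt r\,a_i/|a|)^n$ is at most $e^{-cn\tau^2}$ on the added directions, and it is at least $c$ on a set of directions of measure $n^{-C}$. By \eqref{eq:hrho} and polar coordinates in each factor of $\R^k=(\R^{n+1})^r$,
\[
\Phi_r(u_\delta)\sim\frac{d^{rn/2}}{r!}(2\pi)^{-k/2}\int_{z\in\R^k,\ |z|\ge u_\delta}\omega(|z|)\,dz\sim\frac{d^{rn/2}}{r!}B_k(\delta).
\]
The last step is Lemma~\ref{lem:area} for a linear subspace.

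For fixed large $n$, the set $\sigma_r\cap S^{D-1}$ is compact and semialgebraic of dimension $k-1$, so its Minkowski content equals its volume \cite[3.2.39]{Fed}. Thus $P_r(\delta)/B_k(\delta)$ tends to $\Vol_{k-1}(\sigma_r\cap S^{D-1})/\Vol(S^{k-1})$ as $\delta\to0$. The second claim follows from the uniformity in $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
The expression \eqref{eq:F} is obtained in \cite{CLR} by integrating the signed Jacobian of the normal map. For every $\delta$ it is therefore the integral of Lemma~\ref{lem:area} over $\{S\in\cV:|S|\ge u_\delta\}$, without the absolute value. Proposition~\ref{prop:jac} gives $F(\delta)\sim\Lambda(u_\delta)$ uniformly for $u_\delta\ge\alpha_K$. Since $\Lambda$ is monotone, the same holds for $F^*$. In this range $\Phi_1=1-e^{-\Lambda}$, and the claim follows. For $u_\delta<\alpha_K$, both sides of the claim lie in $[1-e^{-K}-o(1),1]$. Let $K\to\infty$.
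\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:scalar}}\label{app:scalar}

(a) The derivative of the function in \eqref{eq:E} has the sign of
\[
\frac{\zeta(\zeta+d)}{d(1+\zeta)}-\log(1+\zeta).
\]
This expression vanishes at $0$, tends to infinity, and has derivative $\zeta(\zeta-d+2)/(d(1+\zeta)^2)$. So it has a unique positive zero $\zeta_0$, and $\zeta_0>d-2$. It follows that
\[
E=\frac{\zeta_0+d}{\sqrt{d(1+\zeta_0)}}=\sqrt\kappa\,(\mu_0+\mu_0^{-1}),\qquad\mu_0^2=\frac{d-1}{1+\zeta_0}<1 .
\]
Differentiation gives $g'=\mu/\sqrt\kappa$, which is decreasing in $t$. The remaining identities follow by substitution.

(b) Let $z=a/\sqrt\kappa=\sqrt n(\mu+\mu^{-1})$. The ratios $q_j=\He_j(z)/\He_{j-1}(z)$ satisfy $q_1=z$ and $q_{j+1}=z-j/q_j$. The numbers $w_j=\frac12(z+\sqrt{z^2-4j})$ satisfy $w_j=z-j/w_j$ and $w_n=\sqrt n/\mu$. For $j\le n$ they also satisfy $0\le w_{j-1}-w_j\le C/z$. By induction,
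\[
0\le q_{j+1}-w_j=\frac{j(q_j-w_j)}{q_jw_j}\le\mu^2\big(q_j-w_{j-1}+C/z\big).
\]
Since $\mu\le\mu(b)<1$, this gives $q_{j+1}=w_j+O(1/z)$. Therefore
\[
\log\He_n(z)=\int_0^n\log w_s\,ds+O(1)=n\log(\sqrt n/\mu)+n\mu^2/2+O(1),
\]
and $z\He_n'(z)/\He_n(z)=nz/q_n=n(1+\mu^2)+O(1)$. Stirling's formula completes the proof.

(c) By (b), with $\mu=\mu(s/\sqrt{rn})$,
\[
\frac{sW'(s)}{W(s)}=-\frac{s^2}{1+s^2/D}+rn(1+\mu^2)+O(1).
\]
This is at least $-D$. The two main terms decrease with $s$. At $s=b\sqrt{rn}$ their sum is at most $-cn$, because $b^2\ge2\kappa(1+\mu^2)$ there and $2\kappa>1$.

(d) For $a=(E+o(1))\sqrt n$, (a) and (b) give $(\log\omega h)'(a)=-(\lambda+o(1))\sqrt n$. By dominated convergence, using (c) for rank one, we get $\Lambda(a)\sim\omega(a)h(a)/(\lambda\sqrt n)$. Also $\omega h\asymp1$ at $E\sqrt n$, since $g(E)=E^2/2$ and $n^2/D\to0$. Both claims follow.

(e) For the lower bound, restrict the integral to $a_r=s/\sqrt r$ with $s\ge u$, and to $a_1\le(1+1/D)a_r$. There $\omega(|a|)\ge\omega(s)/e$, $h(a_i)\ge h(a_r)$ and $\Lambda(a_r)\le K$.

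For the upper bounds, put $t=|a|/\sqrt{rn}$ and $z_i=\sqrt r\,a_i/|a|$. Since $\sum z_i^2=r$, we have $\sum(z_i-1)=-\frac12\sum(z_i-1)^2$. Concavity and $tg'(t)\ge1$ give $\sum g(tz_i)\le rg(t)-\frac12\sum(z_i-1)^2$. By (b),
\[
\prod_ih(a_i)\le C\,h(|a|/\sqrt r)^r\exp\Big(-\frac n2\sum_i(z_i-1)^2\Big).
\]
The exponential is at most $e^{-c\log^2n}$ when $a_1>(1+\tau)a_r$. Now integrate in polar coordinates.\qed

\section{Proof of formula \eqref{eq:det}}\label{app:det}

We use the notation of Lemma~\ref{lem:orbit}. All bounds are uniform in the shape, although $M$ may be nearly singular.

\emph{Step 1: passing to a Gaussian.} Let $\eta_0=\chi\eta$ be a standard Gaussian vector in the normal space, with $\chi>0$ independent of $\eta$. The event $1-1/n\le\chi\le1$ has probability at least $1/3$. On it, the forms defined by $\eta_0$ and $\eta$ satisfy $Q_{\eta_0}\ge\chi Q_\eta$. So, at the cost of a constant factor, we may replace $\eta$ by $\eta_0$ and restrict to $|\eta_0|\le\sqrt D$.

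\emph{Step 2: a Gaussian integral.} Let $Y\in\R^{n'\times r}$ be standard Gaussian. If $Q>0$, then
\[
\det(\beta Q)^{-1/2}=\EE_Y\exp\big(|Y|^2/2-\beta Q(Y)/2\big).
\]
We restrict this expectation to the event $|Y^tY-nI|\le D^{-1/2}$. By the Wishart density and Stirling's formula, this event has probability at least $n^{-C}$. Write $\EE'$ for the expectation over $Y$ conditioned on it.

We may take $M={\rm diag}(m_1\ge\dots\ge m_r)$, so that $|(B\otimes I)\Theta|^2=\sum B_{ij}^2m_j$. Since $\eta_0$ is normal to the orbit, adding an antisymmetric matrix to $B$ does not change $\langle\eta_0,(B\otimes I)\Theta\rangle$. In this way we make $B=M^{-1/4}(Y^tY-nI)M^{-1/4}$ upper triangular, and we find
\[
|\langle\eta_0,(B\otimes I)\Theta\rangle|\le2|\eta_0|\,|Y^tY-nI|\le2 .
\]
Put $\xi=\langle\eta_0,(M^{-1/2}\otimes I)\Theta\rangle$ and
\[
X(Y)=\tfrac12\beta(d-1)\big\langle\eta_0,(YM^{-1/4}\otimes YM^{-1/4}\otimes I)\Theta\big\rangle .
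\]
On our event, $\beta Q(Y)=\beta n(a\varsigma+\xi)-2X(Y)+O(1)$. Hence
\begin{equation}\label{eq:B1}
\one_{Q\ge0}\det Q\le n^C\beta^{-rn'}e^{-rn}e^{\beta n(a\varsigma+\xi)}\big(\EE'e^{X(Y)}\big)^{-2}.
\end{equation}
We bound the expectation of the right side without the restriction on $|\eta_0|$.

\emph{Step 3: covariances.} Grade $\cH$ by the number of factors in $\R^{n'}$. The normal space is graded, and it contains the whole part of degree two. The variable $\xi$ involves only degree zero and $X$ only degree two, so they are independent. Put
\[
N_\iota=M^{-1/4}\Theta_\iota M^{-1/4},\qquad\Psi(B)=\sum_\iota N_\iota BN_\iota,\qquad\nu=\langle I,\Psi(I)\rangle .
\]
The operator $\Psi$ is self--adjoint on $r\times r$ matrices. It is similar to the map $B\mapsto\sum_\iota M^{-1/2}\Theta_\iota B\Theta_\iota M^{-1/2}$. That map is completely positive and fixes $I$, so it is a contraction for the operator norm. Therefore $\Psi$ has spectral radius at most $1$, and it is a contraction for the Frobenius norm.

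The symmetrization of $(M^{-1/2}\otimes I)\Theta$ has squared norm $r/d+\kappa\nu$, and its inner product with $\Theta$ is $\varsigma$. Since $\eta_0\perp\Theta$,
\begin{equation}\label{eq:B2}
{\rm Var}\,\xi\le r/d+\kappa\nu-\varsigma^2 .
\end{equation}
Symmetrizing the tensors that define $X$ divides their inner products by $\binom d2$. Thus
\[
\mathsf c(Y,Y'):={\rm Cov}(X(Y),X(Y'))=\frac{\mu^2}{2n}\big\langle Y^tY',\Psi(Y^tY')\big\rangle .
\]
On our event $\mathsf c(Y,Y)=\mu^2n\nu/2+O(1)$. Hence
\begin{equation}\label{eq:B3}
\big(\EE'e^{X}\big)^{-2}\le Ce^{-\mu^2n\nu/2}Z^{-2},\qquad Z=\EE'e^{X(Y)-\mathsf c(Y,Y)/2}.
\end{equation}

\emph{Step 4: $\EE Z^{-2}\le C$.} We use Talagrand's argument for lower tails of partition functions \cite[\S2.2]{Tal}. Under $\EE'$, the polar factors $U,U'$ of two independent copies $Y,Y'$ are uniform frames, and
\[
|\mathsf c(Y,Y')|\le\frac{\mu^2(n+1)^2}{2n}|U^tU'|^2 .
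\]
A standard Gaussian matrix $G$ with polar factor $U'$ satisfies $\EE[G\mid U']=\gamma_nU'$, with $\gamma_n\sim\sqrt n$. By Jensen's inequality, for $0\le s<1/2$,
\[
\EE e^{s\gamma_n^2|U^tU'|^2}\le\EE e^{s|U^tG|^2}=(1-2s)^{-r^2/2}.
\]
Since $\mu\le\mu(b)<1$, both $\EE Z^2=\EE'e^{\mathsf c}$ and $\EE|\nabla Z|^2=\EE'\mathsf ce^{\mathsf c}$ are bounded, while $\EE Z=1$. By the Paley--Zygmund and Markov inequalities, the set $\mathcal G=\{Z\ge\frac12,\ |\nabla Z|\le C\}$ has Gaussian measure at least $c$. The function $\log Z$ is convex in $\eta_0$, so $\log Z\ge-\log2-2C\dist(\eta_0,\mathcal G)$. Gaussian concentration gives the claim.

\emph{Step 5: conclusion.} Insert \eqref{eq:B2} and \eqref{eq:B3} in \eqref{eq:B1}. The terms in $\nu$ cancel, and we obtain
\[
\EE[\one_{Q\ge0}\det Q]\le n^C\beta^{-rn'}e^{n\varphi(\varsigma)},\qquad
\varphi(\varsigma)=-r+\sqrt r(1+\mu^2)\varsigma+\frac{\mu^2}{2\kappa}\Big(\frac rd-\varsigma^2\Big).
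\]
We have $\varphi(\sqrt r)=r\mu^2/2$, and $\varphi'\ge\sqrt r\big(1-\frac{\mu^2}{d-1}\big)\ge\frac12$ on $[0,\sqrt r]$. This proves \eqref{eq:det}.\qed

\end{document}
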